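\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\tbigwedge}{\mathop{\textstyle \bigwedge }}
\newcommand{\tbigvee}{\mathop{\textstyle \bigvee }}
\newcommand{\tbigcap}{\mathop{\textstyle \bigcap }}
\newcommand{\tbigcup}{\mathop{\textstyle \bigcup }}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\op}{\mathfrak{o}}
\newcommand{\cl}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the dual Kuratowski--Mr\'owka theorem]{A short proof of the dual Kuratowski--Mr\'owka theorem for locales}
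\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sublocale is \emph{fitted} if it is an intersection of open sublocales, and a locale $L$ is \emph{$\FF$-compact} if all projections $L\oplus M\to M$ preserve fittedness under direct image. Arrieta recently proved, constructively, that an overt locale is $\FF$-compact exactly when the locale of pairwise disjoint sequences of its positive opens is trivial.

We give a short, self-contained proof of this theorem, in the same generality and without excluded middle or choice. One implication is a single induction on finite lists of opens. The other tests $\FF$-compactness on one explicit sublocale, built from the rational line with one extra open set. The Boolean covers, inverse limits and Artin glueing of the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

By the Kuratowski--Mr\'owka theorem, compactness of a space $X$ can be read off from the projections $X\times Y\to Y$: it amounts to all of them being closed. This makes sense for any closure operator in a category, and it serves as the definition of compactness in categorical topology \cite{CGT}. For locales with their usual closure, the resulting notion is ordinary compactness. This is due to Pultr and Tozzi \cite{PT} and, constructively, to Vermeulen \cite{Vermeulen}.

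Locales carry a second closure operator, \emph{fitting}, whose closed subobjects are the intersections of open sublocales \cite{CPP}. Its compact objects, the \emph{$\FF$-compact} locales, were recently studied by Arrieta \cite{Arrieta}. To an overt locale $L$ he attaches a locale $\Delta_L$ whose points are the pairwise disjoint sequences of positive opens of $L$, and he calls $L$ \emph{geometrically semi-irreducible} when $\Delta_L$ is trivial. This is a constructive form of the semi-irreducibility of Stone \cite{Stone} and Dube \cite{Dube}. His main theorem \cite[Corollary~6.5]{Arrieta} states that, for overt locales, $\FF$-compactness and geometric semi-irreducibility coincide.

Both halves of the proof in \cite{Arrieta} pass through complete Boolean algebras. To obtain $\FF$-compactness, one changes base to the Boolean algebra of smooth sublocales, applies the Beck--Chevalley condition, Booleanizes a product, and maps the inverse limit of a tower of localic surjections to $\Delta_L$. For the converse, one Booleanizes $\Delta_L$, multiplies by a Cantor locale, Booleanizes again, forms an Artin glueing, and uses pullback stability of open surjections. A simpler argument is given in \cite[Section~8]{Arrieta}, but it requires classical logic and draws on Dube's structure theory of semi-irreducible frames. We know of no other proof.

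Here we prove the full constructive theorem (Corollary~\ref{main}) by elementary calculations in frames. There are two simplifications. First, we use the triviality of $\Delta_L$ as an induction principle for finite lists of opens. We can then write down, for a fitted $S\subseteq L\oplus M$ and any $v$ in the fitting of its image, an explicit element of $S$ that projects to $v$, with no change of base. Second, for the converse we take $M$ to be the product of $\Delta_L$ itself with one fixed countable space, namely $\Q$ with the set of non-dyadic rationals declared open. We exhibit a fitted sublocale whose image misses that open set but has only dense open neighbourhoods. If the image is fitted, then it is dense, and this forces $\Delta_L$ to be trivial.

Several ingredients have earlier sources. The induction principle is an instance of the familiar description of locales of sequences by inductive bars, as in Fourman and Grayson \cite{FG}. Henry \cite[Chapter~III]{Henry} relates degeneracy of classifying toposes to inductive constructions in general, and the principle is close to the inductive notion of an almost full relation \cite{VCW}. The predicate to which we apply it is a reworking of the elements $d_{(a_1,\dots,a_n)}$ in the proof of \cite[Lemma~5.2]{Arrieta}, and our opens $U_n$ are modelled on those of \cite[Theorem~6.4]{Arrieta}. A simple extension of $\Q$ appears as a classical counterexample in \cite[Remark~8.5]{Arrieta}, where it rests on a result of Banaschewski; what we add is a direct argument that is constructive and survives multiplication by an arbitrary locale. The last step is Isbell's observation that intersections of dense sublocales are dense \cite{Isbell}. No result of \cite{Arrieta} is used in our proofs.

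Section~\ref{sect.prelim} fixes notation and proves two standard lemmas. Section~\ref{sect.bar} derives the induction principle. The two implications occupy Sections~\ref{sect.imp1} and~\ref{sect.imp2}, and Section~\ref{sect.classical} contains two remarks on excluded middle. Sections~\ref{sect.prelim}--\ref{sect.imp2} are valid in every topos with a natural numbers object.

\section{Preliminaries}\label{sect.prelim}

\subsection{Conventions}
We work in intuitionistic higher-order logic without choice. We write $\N=\{1,2,\dots\}$ and recall that equality and order are decidable on $\N$ and on $\Q$. For a proposition $p$ and an element $x$ of a frame, $\tbigvee\{x\mid p\}$ is the join of the set $\{y\mid y=x\text{ and }p\}$.

We follow the notation of \cite{PP}; for the constructive background see \cite{JT} and \cite[Part~C]{elephant}. Thus a locale is identified with its frame of opens, $\to$ is the Heyting implication, and $a^*=a\to 0$. A \emph{localic map} $f$ is the right adjoint of a frame homomorphism $f^*$. A frame is \emph{trivial} if $0=1$ in it.

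\subsection{Sublocales and fitting}
A subset $S$ of a locale $L$ is a \emph{sublocale} if it is closed under all meets and contains $a\to s$ whenever $a\in L$ and $s\in S$. It is then a frame, and the map sending $a\in L$ to the least element of $S$ above $a$ is a frame homomorphism $L\to S$. The image $f[S]$ of a sublocale under a localic map is a sublocale. The \emph{open} sublocales are the sets
\[\op(a)=\{b\in L\mid a\to b=b\}.\]
They satisfy $\op(1)=L$ and $\op(a\wedge b)=\op(a)\cap\op(b)$. The \emph{fitting} of $S$ is
\[S^\circ=\tbigcap\{\op(a)\mid S\subseteq\op(a)\}.\]
We call $S$ \emph{fitted} if $S=S^\circ$, that is, if $S$ is an intersection of open sublocales.

\begin{lemma}\label{image}
Let $f\colon L\to M$ be a localic map, $S$ a sublocale of $L$, and $a\in M$. Then $f[S]\subseteq\op(a)$ if and only if $S\subseteq\op(f^*(a))$. In particular, $f[L]\subseteq\op(a)$ if and only if $f^*(a)=1$.
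\end{lemma}

\begin{proof}
By adjunction, $a\to f(s)=f(f^*(a)\to s)$, which gives the `if' part. Conversely, let $s\in S$ and put $t=(f^*(a)\to s)\to s\in S$. From $f^*(a)\le t$ we get $a\le f(t)$, so $f(t)=a\to f(t)=1$. Hence $t=1$, which says that $f^*(a)\to s=s$.
\end{proof}

\subsection{Products and overtness}
The product $L\oplus M$ of two locales is the coproduct of their frames. Each of its elements is a join of \emph{rectangles} $a\oplus b$, and
\[(a\oplus b)\wedge(a'\oplus b')=(a\wedge a')\oplus(b\wedge b').\]
Moreover, $L\oplus M$ is the tensor product of $L$ and $M$ as sup-lattices \cite{JT}: the map $(a,b)\mapsto a\oplus b$ is universal among maps preserving joins in each variable. The projection $\pi\colon L\oplus M\to M$ is determined by
\[b\le\pi(E)\iff 1\oplus b\le E .\]

The locale $L$ is \emph{$\FF$-compact} if $\pi[S]$ is fitted for every locale $M$ and every fitted $S\subseteq L\oplus M$. By Lemma~\ref{image}, this is the same as requiring $\pi[S^\circ]=\pi[S]^\circ$ for all $M$ and all sublocales $S$.

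An element $a\in L$ is \emph{positive}, written $a>0$, if every $B\subseteq L$ with $a\le\tbigvee B$ is inhabited. The set of positive elements is $L^+$. The locale $L$ is \emph{overt} if the map $p\mapsto\tbigvee\{1\mid p\}$ from the frame $\Omega$ of truth values to $L$ has a left adjoint. We use overtness only through the next lemma.

\begin{lemma}\label{overt}
Let $L$ be an overt locale and $M$ any locale.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.0\parindent]
\item\label{O1} Every $a\in L$ satisfies $a=\tbigvee\{a\mid a>0\}$. Hence every element of $L\oplus M$ is a join of rectangles $a\oplus b$ with $a>0$.
\item\label{O2} If $a>0$ and $a\oplus b\le 1\oplus c$, then $b\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon\colon L\to\Omega$ be the left adjoint. If $a\le\tbigvee B$, then $a\le\tbigvee\{1\mid B\text{ is inhabited}\}$, so $\varepsilon(a)$ implies that $B$ is inhabited. Thus $\varepsilon(a)$ implies $a>0$. The inequality $a\le\tbigvee\{1\mid\varepsilon(a)\}$ now gives \ref{O1}, and it also shows that $a>0$ implies $\varepsilon(a)$. Since $\varepsilon$ preserves joins, there is a join-preserving map $e\colon L\oplus M\to M$ with $e(a\oplus b)=\tbigvee\{b\mid\varepsilon(a)\}$. In the situation of \ref{O2}, $b=e(a\oplus b)\le e(1\oplus c)\le c$.
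\end{proof}

\section{Pairwise disjoint sequences and bar induction}\label{sect.bar}

From now until the end of Section~\ref{sect.imp2}, $L$ is an overt locale.

\begin{definition}[{\cite[Definitions~4.1 and~4.3]{Arrieta}}]
The frame $\Delta_L$ has generators $s_{n,a}$, for $n\in\N$ and $a\in L^+$, and relations
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.0\parindent]
\item\label{R1} $\tbigvee_{a\in L^+}s_{n,a}=1$;
\item\label{R2} $s_{n,a}\wedge s_{n,b}\le\tbigvee\{1\mid a=b\}$;
\item\label{R3} $s_{n,a}\wedge s_{m,b}=0$ whenever $n\ne m$ and $a\wedge b>0$.
\end{enumerate}
One calls $L$ \emph{geometrically semi-irreducible} if $\Delta_L$ is trivial.
\end{definition}

Let $T$ be the set of finite lists of elements of $L^+$. We write $\sigma a$ for the list $\sigma$ followed by $a$, and $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$.

\begin{definition}
A subset $P\subseteq T$ is \emph{admissible} if it satisfies the following conditions:
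\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.0\parindent]
\item\label{A1} if $\sigma\in P$ and $\sigma\preceq\tau$, then $\tau\in P$;
\item\label{A2} if $a_i\wedge a_j>0$ for some $i<j\le n$, then $(a_1,\dots,a_n)\in P$;
\item\label{A3} if $\sigma a\in P$ for all $a\in L^+$, then $\sigma\in P$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{bar}
If $L$ is geometrically semi-irreducible, then every admissible set contains the empty list.
\end{proposition}

\begin{proof}
The subsets of $T$ satisfying \ref{A1} form a frame $\mathcal U$ under union and intersection, in which
\[A\to P=\{\sigma\mid \text{every $\tau\in A$ with $\sigma\preceq\tau$ lies in $P$}\}.\]
We claim that the admissible sets form a sublocale $\mathcal A$ of $\mathcal U$. They are closed under intersections. Let $A\in\mathcal U$ and $P\in\mathcal A$. Then $A\to P$ contains $P$, so it satisfies \ref{A2}. For \ref{A3}, suppose that $\sigma a\in A\to P$ for all $a$, and let $\sigma\preceq\tau\in A$. Each list $\tau b$ lies in $A$ and extends some $\sigma a$, so it lies in $P$. Hence $\tau\in P$, and the claim follows.

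Let $\nu\colon\mathcal U\to\mathcal A$ be the associated frame homomorphism. Let $A_{n,a}\in\mathcal U$ consist of the lists of length at least $n$ whose $n$-th entry is $a$. The elements $\nu(A_{n,a})$ satisfy the relations of $\Delta_L$. Indeed, an admissible set containing all lists of length at least $n$ equals $T$, by $n$ applications of \ref{A3}; this gives \ref{R1}. Relation \ref{R2} holds already for the $A_{n,a}$ in $\mathcal U$. If $n\ne m$ and $a\wedge b>0$, then $A_{n,a}\cap A_{m,b}$ is contained in every admissible set by \ref{A2}; this gives \ref{R3}.

We obtain a frame homomorphism $\Delta_L\to\mathcal A$. Since $\Delta_L$ is trivial, so is $\mathcal A$. In other words, $T$ is the only admissible set.
\end{proof}

\section{From geometric semi-irreducibility to $\FF$-compactness}\label{sect.imp1}

Given a locale $M$ and an element $v\in M$, we write
\[V=1\oplus v\qquad\text{and}\qquad\neg X=X\to V\quad(X\in L\oplus M).\]
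Then $\neg\neg\neg X=\neg X$, and for $w\in M$,
\begin{equation}\label{neg}
w\le\pi(\neg X)\iff X\wedge(1\oplus w)\le V.
\end{equation}
In particular, $v\le\pi(\neg X)$ for every $X$.

\begin{lemma}\label{key}
Let $L$ be geometrically semi-irreducible and $v\in M$. Let $\DD\subseteq L\oplus M$ contain $1$ and be closed under binary meets, and put $G=\tbigwedge_{D\in\DD}\neg\neg D$. If $\pi(\neg D)=v$ for all $D\in\DD$, then $\pi(\neg G)=v$.
\end{lemma}

\begin{proof}
Put $u=\pi(\neg G)$; we must show that $u\le v$. Call a pair $(w,D)$, with $w\le u$ and $D\in\DD$, a \emph{witness} for a list $(a_1,\dots,a_n)\in T$ if
\begin{align}
(a_i\wedge a_j)\oplus w&\le V\quad\text{for all }i<j\le n,\tag{W1}\label{W1}\\
(a_i\oplus w)\wedge D&\le V\quad\text{for all }i\le n.\tag{W2}\label{W2}
\end{align}
Informally, over $w$ and modulo $V$, the $a_i$ are disjoint from each other and from $D$. Let
\[P=\{\sigma\in T\mid w\le v\text{ for every witness $(w,D)$ for $\sigma$}\}.\]
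The pair $(u,1)$ is a witness for the empty list, so by Proposition~\ref{bar} it suffices to show that $P$ is admissible. Condition \ref{A1} holds because a witness for a list is a witness for its initial segments. Condition \ref{A2} follows from \eqref{W1} and Lemma~\ref{overt}\,\ref{O2}.

For \ref{A3}, suppose that $\sigma a\in P$ for all $a\in L^+$, and let $(w,D)$ be a witness for $\sigma=(a_1,\dots,a_n)$. Put $Z=D\wedge(1\oplus w)$. Fix $D'\in\DD$ and consider a rectangle
\[a\oplus b\le Z\wedge\neg D'\qquad\text{with }a>0.\]
Then $b\le w$ by Lemma~\ref{overt}\,\ref{O2}, and $(b,D\wedge D')$ is a witness for $\sigma a$. Indeed, the conditions not involving $a$ are inherited from $(w,D)$, and the remaining ones follow from
\[(a_i\wedge a)\oplus b\le(a_i\oplus w)\wedge D\le V
\qquad\text{and}\qquad
(a\oplus b)\wedge D'\le V.\]
Since $\sigma a\in P$, we get $b\le v$, so $a\oplus b\le V$. By Lemma~\ref{overt}\,\ref{O1} it follows that $Z\wedge\neg D'\le V$, that is, $Z\le\neg\neg D'$.

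As $D'$ was arbitrary, $Z\le G$. But also $Z\le 1\oplus u\le\neg G$. Hence $Z\le V$, and \eqref{neg} gives $w\le\pi(\neg D)=v$. Thus $\sigma\in P$.
\end{proof}

\begin{theorem}\label{imp1}
Every overt geometrically semi-irreducible locale $L$ is $\FF$-compact.
\end{theorem}

\begin{proof}
Let $S\subseteq L\oplus M$ be fitted and let $v\in\pi[S]^\circ$. We show that $v\in\pi[S]$. The set $\DD=\{D\mid S\subseteq\op(D)\}$ contains $1$ and is closed under binary meets, and $S=\tbigcap_{D\in\DD}\op(D)$.

Let $D\in\DD$ and $w=\pi(\neg D)$. If $a\oplus b\le D$ with $a>0$, then $a\oplus(b\wedge w)\le V$ by \eqref{neg}, so $b\le w\to v$ by Lemma~\ref{overt}\,\ref{O2}. Hence $D\le 1\oplus(w\to v)$, and Lemma~\ref{image} gives $\pi[S]\subseteq\op(w\to v)$. Since $v\in\pi[S]^\circ$, we have $v\in\op(w\to v)$, and so $w\le(w\to v)\to v=v$. Thus $\pi(\neg D)=v$ for all $D\in\DD$.

By Lemma~\ref{key}, $v=\pi(\neg G)$, where $G=\tbigwedge_{D\in\DD}\neg\neg D$. Finally, $\neg G\in S$, because for every $D\in\DD$,
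\[D\to\neg G=G\to\neg D=G\to\neg\neg\neg D=\neg(G\wedge\neg\neg D)=\neg G.\qedhere\]
\end{proof}

\section{The converse}\label{sect.imp2}

Let $c_1,c_2,\dots$ enumerate the dyadic rationals, and let $H\subseteq\Q$ be the set of non-dyadic rationals. By an \emph{interval} we mean a set $\{y\in\Q\mid p<y<q\}$ with $p<q$ rational. Every interval contains some $c_n$ and some element of $H$. Let $K$ be the topology on $\Q$ generated by the intervals together with $H$, regarded as a frame. Whenever $y\in O\in K$, there is an interval $J$ with $y\in J$ and $J\cap H\subseteq O$.

For a frame $N$ and $y\in\Q$, the identity of $N$ and the point $y$ of $K$ induce a frame homomorphism $N\oplus K\to N$. We denote it by $W\mapsto W|_y$. It sends $x\oplus O$ to $\tbigvee\{x\mid y\in O\}$, so
\[W|_y=\tbigvee\{x\mid x\oplus O\le W\text{ for some }O\ni y\}.\]
In particular, if $x\oplus O=0$ and $O$ is inhabited, then $x=0$.

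\begin{lemma}\label{dense}
Let $N$ be a frame and $W\in N\oplus K$. If $W|_{c_n}=1$ for all $n\in\N$, then $W^*=0$.
\end{lemma}

\begin{proof}
Every element of $N\oplus K$ is a join of rectangles $x\oplus O$ with $O$ inhabited. So it suffices to show that $x=0$ for each such rectangle below $W^*$. Take an interval $J$ with $J\cap H\subseteq O$, and take $n$ with $c_n\in J$.

Suppose that $x'\oplus O'\le W$ and $c_n\in O'$. There is an interval $J'\ni c_n$ with $J'\cap H\subseteq O'$. Then $J\cap J'$ is an interval, so $O\cap O'\supseteq J\cap J'\cap H$ is inhabited. Since $(x\wedge x')\oplus(O\cap O')\le W^*\wedge W=0$, we get $x\wedge x'=0$. The join of all such $x'$ is $W|_{c_n}=1$, whence $x=0$.
\end{proof}

\begin{theorem}\label{imp2}
Every overt $\FF$-compact locale $L$ is geometrically semi-irreducible.
\end{theorem}

\begin{proof}
Put $M=\Delta_L\oplus K$, and identify $L\oplus M$ with $(L\oplus\Delta_L)\oplus K$. For $n,k\in\N$ define
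\begin{align*}
U_n&=\tbigvee_{a\in L^+}a\oplus s_{n,a}\in L\oplus\Delta_L,\\
B_{n,k}&=\{y\in\Q\mid |y-c_n|<1/k\}\in K,\\
D_k&=\tbigvee_{n\in\N}U_n\oplus B_{n,k}\in L\oplus M.
\end{align*}
If $n\ne m$, then $U_n\wedge U_m=0$: by Lemma~\ref{overt}\,\ref{O1} it is a join of rectangles $(a\wedge b)\oplus(s_{n,a}\wedge s_{m,b})$ with $a\wedge b>0$, and these vanish by \ref{R3}. We establish two properties of the fitted sublocale
\[S=\tbigcap_{k\in\N}\op(D_k)\subseteq L\oplus M.\]

\smallskip\noindent
\emph{Claim 1. Every $E\in S$ satisfies $1\oplus H\le\pi(E)$.}

Let $F_{n,k}=\{y\in\Q\mid|y-c_n|>1/k\}\in K$. For all $n$ and $m$, either $n=m$ and $F_{n,k}\cap B_{m,k}=\varnothing$, or $n\ne m$ and $U_n\wedge U_m=0$. Hence $(U_n\oplus F_{n,k})\wedge D_k=0$, and so
\[U_n\oplus F_{n,k}\le D_k\to E=E.\]
Since $c_n\notin H$, we have $H\subseteq\tbigcup_kF_{n,k}$, and therefore $U_n\oplus H\le E$ for every $n$. It follows that $D_1\wedge(1\oplus1\oplus H)\le E$. Thus $1\oplus1\oplus H\le D_1\to E=E$, which is the claim.

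\smallskip\noindent
\emph{Claim 2. If $W\in M$ and $\pi[S]\subseteq\op(W)$, then $W^*=0$.}

By Lemma~\ref{image}, $S\subseteq\op(1\oplus W)$. Fix $n$ and consider the frame homomorphism
\[(L\oplus\Delta_L)\oplus K\longrightarrow{\downarrow}U_n,\qquad Z\longmapsto Z|_{c_n}\wedge U_n .\]
It sends every $D_k$ to the top element $U_n$, because $c_n\in B_{n,k}$. By Lemma~\ref{image}, the image of its right adjoint lies in $S$, hence in $\op(1\oplus W)$. By the same lemma, the homomorphism sends $1\oplus W$ to the top element too. This means that
\[U_n\le(1\oplus W)|_{c_n}=1\oplus(W|_{c_n}).\]
Lemma~\ref{overt}\,\ref{O2} now gives $s_{n,a}\le W|_{c_n}$ for all $a\in L^+$, so $W|_{c_n}=1$ by \ref{R1}. The claim follows from Lemma~\ref{dense}.

\smallskip
Since $W^*=0$ means $0\in\op(W)$, Claim~2 says that $0\in\pi[S]^\circ$. As $L$ is $\FF$-compact, $0=\pi(E)$ for some $E\in S$. By Claim~1, $1\oplus H=0$ in $\Delta_L\oplus K$. Since $H$ is inhabited, $1=0$ in $\Delta_L$.
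\end{proof}

Theorems~\ref{imp1} and~\ref{imp2} together give Arrieta's theorem.

\begin{corollary}\label{main}
For an overt locale, $\FF$-compactness is equivalent to geometric semi-irreducibility.
\end{corollary}

\section{The role of excluded middle}\label{sect.classical}

Neither of the following remarks is needed for Corollary~\ref{main}.

\begin{remark}
Assume excluded middle and dependent choice, so that every locale is overt and positive means nonzero. Then $L$ is $\FF$-compact if and only if it has no infinite pairwise disjoint sequence of nonzero elements, as in \cite[Corollary~8.2]{Arrieta}. Indeed, such a sequence is a point of $\Delta_L$, so it rules out $\FF$-compactness by Theorem~\ref{imp2}. Conversely, Section~\ref{sect.imp1} uses only the conclusion of Proposition~\ref{bar}. If an admissible set $P$ omits the empty list, then \ref{A3} yields a sequence with no initial segment in $P$, and this sequence is pairwise disjoint by \ref{A2}.
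\end{remark}

\begin{remark}
It is asked in \cite[Section~5]{Arrieta} whether $\FF$-compact locales are necessarily overt. This statement implies excluded middle. For a proposition $p$, let $L=\{q\in\Omega\mid p\le q\}$, the closed sublocale of $\Omega$ determined by $p$. For any $M$, the projection $L\oplus M\to M$ is the inclusion of the closed sublocale
\[\cl(\tbigvee\{1\mid p\})=\tbigcap\{\op(0)\mid p\},\]
which is fitted. A fitted sublocale of a fitted sublocale is fitted, so $L$ is $\FF$-compact. If $L$ is overt, then $1=\tbigvee\{1\mid 1>0\}$ in $L$, which says that $p$ holds or $1>0$. In the second case $p$ is false, since $p$ would make $1$ the empty join.
\end{remark}

\end{document}
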